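\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\red}{{\rm red}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\begin{document}
\title[On the Bedulev--Viehweg bounds]{On the Bedulev--Viehweg bounds for
families of manifolds of general type over curves}
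\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Consider a non-isotrivial family $g:Y\to B$ of $n$-dimensional manifolds of
general type over a projective curve of genus $q$ in characteristic zero,
smooth outside a set $S\subset B$ of $s$ points. Two facts, known for $n=1$
since the solution of the Shafarevich conjecture by Parshin and Arakelov,
govern such families:
\begin{quote}
(I) The degree of $g_*\omega^\nu_{Y/B}$ is bounded in terms of its rank and
of $n$, $\nu$, $q$ and $s$.
\end{quote}
\begin{quote}
(II) The number $2q-2+s$ is positive.
\end{quote}
Bedulev and Viehweg \cite{BV} proved both for a class of families which
includes those of minimal surfaces and of canonically polarized manifolds.
Statement (II) goes back to Migliorini \cite{M}, Kov\'acs \cite{K1},
\cite{K2} and Zhang \cite{Z}. This note gives a short proof of the theorem of
Bedulev and Viehweg, under weaker assumptions and with smaller constants.

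The earlier proofs follow one of two routes. The first, in \cite{BV} and
\cite{K3}, applies a vanishing theorem on a model of $Y$. One has to make a
twist of $\omega_{Y/B}$ nearly ample over all of $B-S$, by means of fibre
products, multiplier ideals and semi-positivity, and one has to extend the
Akizuki--Nakano theorem to such sheaves. The second route, due to Viehweg and
Zuo \cite{VZ1}, \cite{VZ2} (see also \cite{MVZ}), passes to a cyclic covering
of $Y$. It gives sharper bounds, but it needs the variation of Hodge
structures of the new family, its extension across the singular fibres, and
the curvature of the Hodge metric or Simpson's stability theorem.

We pass instead to a generically finite covering on which a given big sheaf
contains an ample one. There the ordinary Akizuki--Nakano theorem applies, and
one commutative square finishes the argument. None of the other tools just
listed is needed for the upper bounds, and semi-stable reduction is not needed
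for (I) or (II). As in the earlier proofs, (II) also uses the theorem of
Viehweg and Koll\'ar that some $g_*\omega^\eta_{Y/B}$ has positive degree.

The ingredients have earlier sources. Playing the tautological sequences of
$g$ against Akizuki--Nakano vanishing is the method of \cite{M}, \cite{K1},
\cite{Z} and \cite{BV}. The covering is the one familiar from the proof of the
Kawamata--Viehweg vanishing theorem. That the new singular fibres of a
covering do no harm was observed by Oguiso and Viehweg \cite{OV} and exploited
in \cite{VZ1}, and the Koszul complex of a one-form is compared with that on a
covering by Popa and Schnell \cite{PS} and by Villadsen \cite{Vi}. What seems
to be new is the way these are combined in the proof of \ref{main}.

\section{Families of manifolds of general type}

The ground field $k$ is algebraically closed of characteristic zero. Results
quoted for $k={\mathbb C}$ carry over by the Lefschetz principle. A normal
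crossing divisor may have multiplicities, and it is \emph{simple} if its
components are non-singular. Logarithmic poles are always taken along the
reduced divisor. By Kodaira's lemma (\cite{L}, 2.2.7), an invertible sheaf is
big if and only if some positive power of it contains a given ample invertible
sheaf. In particular, an invertible sheaf containing a big one is big.

We fix a non-singular projective curve $B$ of genus $q$, a projective manifold
$Y$ of dimension $n+1$, and a surjective morphism $g:Y\to B$ with connected
fibres. Further, $S$ is a reduced divisor of degree $s\geq 0$ on $B$, and
$D=g^*S$.

\begin{assumption}\label{ass}\
\begin{enumerate}
\item[a)] $g$ is smooth over $B-S$.
\item[b)] The generic fibre of $g$ is of general type.
\end{enumerate}
\end{assumption}

The family is \emph{semi-stable} if $D$ is a reduced normal crossing divisor.
It is \emph{isotrivial} if its geometric generic fibre is birational to a
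variety defined over $k$. Non-isotriviality will enter only through the
following result.

\begin{proposition}[Viehweg, Koll\'ar]\label{pos}
If $g$ satisfies \ref{ass}, b) and is not isotrivial, then
$\deg(g_*\omega^\eta_{Y/B})>0$ for some $\eta>0$.
\end{proposition}

For fibres with semi-ample canonical sheaf, the case considered in \cite{BV},
this is \cite{V2}, Theorem II. The general case is proved in \cite{Ko1}.

\begin{thm}\label{bounds}
Assume that $g$ satisfies \ref{ass} and is not isotrivial. For $\nu\geq 1$
let $r(\nu)$ be the rank of $g_*\omega^\nu_{Y/B}$. Then:
\begin{enumerate}
\item[a)] $2q-2+s>0$.
\item[b)] For $g$ semi-stable,
$$\deg(g_*\omega^\nu_{Y/B})\leq n\cdot(2q-2+s)\cdot\nu\cdot r(\nu).$$
\item[c)] For arbitrary $g$,
$$\deg(g_*\omega^\nu_{Y/B})\leq (n\cdot(2q-2+s)+s)\cdot\nu\cdot r(\nu).$$
\end{enumerate}
\end{thm}

\begin{remark}
This contains \cite{BV}, Theorem 1.4. There one assumes in addition that,
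over $B-S$, the relative $\nu$-canonical map is a birational morphism with
fibres of dimension at most one. Moreover, the right hand sides of b) and c)
are multiplied there by a positive integer $e(\nu)$, defined through
multiplier ideals.

Only the proof of \ref{bounds} is claimed as new. Part a) is proved in this
generality in \cite{VZ1}, and by \cite{VZ2} and \cite{MVZ} part b) even holds
with $n/2$ in place of $n$. Our argument does not give that later improvement.
\end{remark}

\section{Bigness and vanishing theorems}

We start with two standard facts (see \cite{EV}, 6.4, for the first one).

\begin{lemma}\label{van}
Let $\sA$ be an ample invertible sheaf and $\Delta$ a simple normal crossing
divisor on a projective manifold $Z$. Then
$$
H^j(Z,\Omega^p_Z(\log\Delta)\otimes\sA^{-1})=0
\quad\mbox{for}\quad p+j<\dim Z.
$$
\end{lemma}

\begin{proof}
For $\Delta=0$ this is the theorem of Akizuki and Nakano \cite{AN}. Otherwise
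write $\Delta_\red=\Delta'+W$ with $W$ irreducible, and tensor the residue
sequence
$$
0\to\Omega^p_Z(\log\Delta')\to\Omega^p_Z(\log\Delta)\to
\Omega^{p-1}_W(\log\Delta'|_W)\to 0
$$
with $\sA^{-1}$. The lemma follows by induction on the dimension and on the
number of components of $\Delta$.
\end{proof}

\begin{lemma}\label{cover}
Let $\sL$ be a big invertible sheaf and $D$ an effective divisor on a
projective manifold $Y$. Then there are a projective manifold $Z$ and a
generically finite surjective morphism $\pi:Z\to Y$, such that $\pi^*D$ is a
simple normal crossing divisor and $\pi^*\sL$ contains an ample invertible
sheaf $\sA$.
\end{lemma}

\begin{proof}
Write $\sL^a=\sH(E)$ with $a>0$, $\sH$ ample and $E\geq 0$. Let
$\tau:Y_1\to Y$ be a sequence of blowing ups with non-singular centres, such
that the union $\Sigma$ of $\tau^{-1}(D+E)$ and of the exceptional locus is a
simple normal crossing divisor. For some $b>0$ and some exceptional divisor
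$G\geq 0$ the sheaf $\sH_1=(\tau^*\sH^b)(-G)$ is ample. So, for $N=ab$,
$$
\tau^*\sL^N=\sH_1(E_1),
$$
where $E_1=b\cdot\tau^*E+G$ is effective and supported in $\Sigma$.

Kawamata's covering lemma (\cite{Ka}, Theorem 17, or \cite{L}, 4.1.12) gives a
projective manifold $Z$ and a finite surjective morphism $\sigma:Z\to Y_1$,
such that $\sigma^*\Sigma$ is a simple normal crossing divisor with all
multiplicities divisible by $N$. Thus $\sigma^*E_1=N\cdot\Gamma$ for some
$\Gamma\geq 0$. Put $\pi=\tau\circ\sigma$ and $\sA=(\pi^*\sL)(-\Gamma)$. Then
$\sA^N=\sigma^*\sH_1$ is ample.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{main}
Let $D$ be a normal crossing divisor on a projective manifold $Y$ of dimension
$n+1$, and let $\sN\subset\Omega^1_Y(\log D)$ be a nef invertible subsheaf
with locally free quotient. Then
$$
\sL=\omega_Y(D_\red)\otimes\sN^{-n-1}
$$
is not big.
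\end{proposition}

\begin{proof}
Suppose that $\sL$ is big. Choose $\pi:Z\to Y$ and $\sA\subset\pi^*\sL$ as in
\ref{cover}, and write $\Delta=\pi^*D$. For $0\leq p\leq n+1$ put
\begin{align*}
\sE^p&=\pi^*\Omega^p_Y(\log D)\otimes\pi^*\sN^{-p}\otimes\pi^*\sL^{-1},\\
\sF^p&=\Omega^p_Z(\log\Delta)\otimes\pi^*\sN^{-p}\otimes\sA^{-1}.
\end{align*}
The inclusion of $\sN$ is a section $\theta$ of
$\Omega^1_Y(\log D)\otimes\sN^{-1}$, and the wedge product with the pullback
of $\theta$ turns $\sE^\bullet$ and $\sF^\bullet$ into complexes. The pullback
of logarithmic forms and the inclusion $\pi^*\sL^{-1}\subset\sA^{-1}$ define a
morphism of complexes
$$
\varphi:\sE^\bullet\longrightarrow\sF^\bullet .
$$
It is an isomorphism at the generic point of $Z$, where $\pi$ is \'etale.
Since $\sE^{n+1}=\sO_Z$ by the choice of $\sL$, we get a non-zero section
$\varphi(1)$ of $\sF^{n+1}$.

Let $\sE^{\leq n}$ and $\sF^{\leq n}$ be the complexes obtained by deleting
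the last term. The connecting homomorphisms of the exact sequence
$$
0\to\sE^{n+1}[-n-1]\to\sE^\bullet\to\sE^{\leq n}\to 0
$$
and of its analogue for $\sF^\bullet$ form a commutative square
$$
\begin{CD}
\HH^n(Z,\sE^{\leq n}) @>>> H^0(Z,\sE^{n+1})\\
@V{\varphi}VV @VV{\varphi}V\\
\HH^n(Z,\sF^{\leq n}) @>>> H^0(Z,\sF^{n+1}).
\end{CD}
$$
The section $\theta$ has no zeros, so neither has the induced section of the
vector bundle $\pi^*(\Omega^1_Y(\log D)\otimes\sN^{-1})$. Up to a twist,
$\sE^\bullet$ is the Koszul complex of this section. Hence $\sE^\bullet$ is
exact, and the upper arrow is bijective.

On the other hand, $\sA\otimes\pi^*\sN^p$ is ample for $p\geq 0$. By \ref{van}
one has $H^{n-p}(Z,\sF^p)=0$ for $0\leq p\leq n$, and therefore
$\HH^n(Z,\sF^{\leq n})=0$. The square now gives $\varphi(1)=0$, a
contradiction.
\end{proof}

\begin{remark}
Exactness is used only for $\sE^\bullet$ and vanishing only for $\sF^\bullet$.
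This is why we need no control over the base locus of $\sL$, nor over the
zeros of the pullback of $\theta$ as a form on $Z$. For $D=0$ and
$\sN=\sO_Y$, the proposition is the theorem of Popa and Schnell \cite{PS} that
every global one-form on a projective manifold of general type has a zero.
\end{remark}

\section{The proof of theorem \ref{bounds}}

We return to the family $g:Y\to B$. A familiar argument translates degrees
into bigness.

\begin{lemma}\label{big}
Let $\sM$ be an invertible sheaf on $Y$ which is big on the generic fibre of
$g$. If $\deg(g_*\sM^\nu)>0$ for some $\nu>0$, then $\sM$ is big.
\end{lemma}

\begin{proof}
Among the subbundles of $g_*\sM^\nu$ of positive degree choose one, $\sG$, of
minimal rank. Then all non-zero quotient bundles of $\sG$ have positive
degree. By Hartshorne's criterion (\cite{H}, Theorem 2.4) such a bundle is
ample.

Let $\sH$ be ample on $Y$, and choose $a>0$ with
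$\sF=g_*(\sM^a\otimes\sH^{-1})\neq 0$. The multiplication map
$$
S^\mu(\sG)\otimes\sF\longrightarrow g_*(\sM^{\mu\nu+a}\otimes\sH^{-1})
$$
is non-zero, since the generic fibre is integral. For $\mu\gg0$ its source is
generated by global sections. So $\sM^{\mu\nu+a}\otimes\sH^{-1}$ has a
non-zero section.
\end{proof}

Put $\delta=0$ if $g$ is semi-stable, and $\delta=1$ if not. In the second
case we blow up $Y$ over $S$ until $D$ is a normal crossing divisor, which
changes neither \ref{ass} nor the sheaves $g_*\omega^\nu_{Y/B}$. Write
$$
\sN=g^*(\omega_B(S))\quad\mbox{and}\quad
\sK=\omega_Y(D_\red)\otimes\sN^{-1}=\omega_{Y/B}(D_\red-D).
$$

\begin{claim}\label{notbig}
If $2q-2+s\geq 0$, then $\sK\otimes\sN^{-n}$ is not big.
\end{claim}

\begin{proof}
The sheaf $\sN$ is nef. It is a subbundle of $\Omega^1_Y(\log D)$ on $Y-D$,
where $g$ is smooth. Near a point of $D$, a local parameter of $B$ can be
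written as $t=\prod x_i^{m_i}$ in \'etale coordinates, and
$dt/t=\sum m_i\,dx_i/x_i$ has no zero as a section of $\Omega^1_Y(\log D)$.
So \ref{main} applies.
\end{proof}

\begin{proof}[Proof of \ref{bounds}, b) and c), assuming a)]
The sheaf
$$
\sM=\omega_{Y/B}(-\delta\cdot D)\otimes\sN^{-n}
$$
is contained in $\sK\otimes\sN^{-n}$, so by \ref{notbig} it is not big. It is
big on the generic fibre. Thus \ref{big} and the projection formula give
$$
0\geq\deg(g_*\sM^\nu)=\deg(g_*\omega^\nu_{Y/B})-
(n\cdot(2q-2+s)+\delta\cdot s)\cdot\nu\cdot r(\nu),
$$
as asserted.
\end{proof}

\begin{proof}[Proof of \ref{bounds}, a)]
Suppose that $2q-2+s\leq 0$. After adding points to $S$ we have $2q-2+s=0$.
Then $\sN\cong\sO_Y$, and by \ref{notbig} the sheaf $\sK$ is not big.

If $q=1$, then $S=\emptyset$ and $\sK=\omega_{Y/B}$. This sheaf is big by
\ref{pos} and \ref{big}, a contradiction.

If $q=0$, choose a coordinate $t$ on $B=\PP^1$ with $S=\{0,\infty\}$. Let
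$B'=\PP^1\to B$ be given by $t=u^N$, where $N$ is a common multiple of the
multiplicities of $D$. Let $Y'$ be the normalization of $Y\times_BB'$ and
$\rho:Y'\to Y$ the induced finite morphism. The complement of
$$
U=\rho^{-1}(Y-{\rm Sing}(D_\red))
$$
has codimension at least two in $Y'$.

We check that $U$ is non-singular and that $\rho^*\sK|_U=\omega_{U/B'}$. Over
$Y-D$ this is clear, since there the coverings are \'etale. Near a
non-singular point of $D_\red$, say over $t=0$, choose \'etale coordinates
$x,y_1,\ldots,y_n$ with $t=x^m$. Then $Y'$ is the disjoint union of the sheets
$x=\zeta\cdot u^{N/m}$, for $\zeta^m=1$, each with coordinates
$u,y_1,\ldots,y_n$. Writing $dy=dy_1\wedge\cdots\wedge dy_n$, we find
$$
\rho^*\Bigl(\Bigl(\frac{dx}{x}\wedge dy\Bigr)\otimes
\Bigl(\frac{dt}{t}\Bigr)^{-1}\Bigr)
=\frac1m\,(du\wedge dy)\otimes(du)^{-1}.
$$
So a generator of $\sK$ pulls back to a generator of $\omega_{U/B'}$.

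Now let $X\to Y'$ be a projective desingularization which is an isomorphism
over $U$. As $Y'$ is normal, for all $\mu>0$
$$
H^0(X,\omega^\mu_{X/B'})\subset H^0(U,\rho^*\sK^\mu)=H^0(Y',\rho^*\sK^\mu).
$$
The family $X\to B'$ has the same geometric generic fibre as $g$, so
$\omega_{X/B'}$ is big by \ref{pos} and \ref{big}. Hence $\rho^*\sK$ is big.
The Iitaka dimension is invariant under pullback by surjective morphisms of
normal projective varieties (\cite{U}, 5.13). So $\sK$ is big, again a
contradiction.
\end{proof}

\section{Moduli of surfaces and boundedness}

We close by recording what \ref{bounds} gives in the application for which
\cite{BV} was written. The deduction is that of \cite{BV}, section 4.

Let $\bar M_h$ be the compactification, by stable surfaces, of the moduli
scheme of minimal surfaces of general type with Hilbert polynomial $h$. For
suitable $\eta\geq 2$ and $p>0$ it carries an ample invertible sheaf $\lambda$
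which induces $\det(f_*\omega^{[\eta]}_{X/C})^p$ on the base of each family
$f:X\to C$ of stable surfaces (see \cite{Al} and \cite{Ko2}).

\begin{corollary}
Let $\Phi:B\to\bar M_h$ be a non-constant morphism, induced by a smooth
projective family of minimal surfaces of general type over $B-S$. Then
$$
\deg\Phi^*\lambda\leq p\cdot(4q-4+3s)\cdot\eta\cdot h(\eta).
$$
In particular, all such $\Phi$ lie in a subscheme of finite type of
${\rm Hom}(B,\bar M_h)$.
\end{corollary}

\begin{proof}
Extend the family to $g:Y\to B$ with $Y$ non-singular and projective. It is
not isotrivial, since $\Phi$ is not constant, and $r(\eta)=h(\eta)$. Over some
finite covering $\gamma:C\to B$ it has a semi-stable model $f:X\to C$, whose
relative canonical model is a family of stable surfaces inducing
$\Phi\circ\gamma$. Thus
$\gamma^*\Phi^*\lambda=\det(f_*\omega^\eta_{X/C})^p$. By \cite{V1}, 3.2, the
sheaf $f_*\omega^\eta_{X/C}$ is a subsheaf of full rank of
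$\gamma^*g_*\omega^\eta_{Y/B}$. So
$\deg\Phi^*\lambda\leq p\cdot\deg(g_*\omega^\eta_{Y/B})$, and \ref{bounds}, c)
applies with $n=2$.
\end{proof}

\end{document}
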